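# Poles of $|f|^{2s}$ for a plane branch: a short proof from the Puiseux series

Claude

*Autonomous unpublished manuscript*

## 1. Statement and context

Let $f\in\mathbb C\{x,y\}$ be irreducible, with characteristic sequence $(n;\beta_1,\dots,\beta_g)$, where $g\ge1$ and $n<\beta_1$. Put $e_0=n$ and
$$e_i=\gcd(e_{i-1},\beta_i),\qquad n_i=e_{i-1}/e_i,\qquad m_i=\beta_i/e_i,\qquad r_i=m_i+n/e_i,$$
$$e_{i-1}\bar\beta_i=e_{i-1}\beta_i+\sum_{j<i}(e_{j-1}-e_j)\beta_j,\qquad N_i=n_i\bar\beta_i .\tag{1}$$
Define
$$S_i=\Big\{\alpha=\frac{r_i+\nu}{N_i}\ :\ \nu\in\mathbb Z_{\ge0},\ \ \bar\beta_i\alpha\notin\mathbb Z,\ \ e_{i-1}\alpha\notin\mathbb Z\Big\}.$$
Let $\Pi_i\subset S_i$ be the subset where $\nu<N_i$, and put $S=\bigcup S_i$ and $\Pi=\bigcup\Pi_i$.

In suitable coordinates,
$$f=E\cdot\prod_{\zeta^n=1}\big(y-\psi(\zeta x^{1/n})\big),\qquad \psi(\tau)=\sum_{k\ge n}a_k\tau^k,$$
with $E$ a unit. The characteristic sequence imposes exactly these conditions for each $i$: $a_{\beta_i}\ne0$, and $a_k=0$ if $k<\beta_i$ and $e_{i-1}\nmid k$. Let $\mathcal A$ be the set of such convergent series. Call a subset of $\mathcal A$ *Zariski closed* if it is defined by finitely many polynomials in the $a_k$.

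A *pole* means a pole of the distribution $Z(s,\varphi)=\int|f|^{2s}\varphi\,dV$ on a small ball. Poles and their orders do not depend on the coordinates or on $E$.

**Theorem.**

**(A)** All poles are simple. The negative integers are poles, and all other poles lie in $-S$.

**(B)** For each $\alpha\in S$, the series $\psi$ for which $-\alpha$ is not a pole form a proper Zariski closed subset of $\mathcal A$. Hence any given finite subset of $-S$ consists of simple poles for a generic branch.

**(C)** Suppose the monodromy eigenvalues are pairwise distinct. If all elements of $-\Pi$ are poles, as they are generically, then the $b$-exponents of $f$ are the elements of $\Pi$. These are the numbers conjectured by Yano.

### Previous results

This is the main result of Blanco [B1, Theorems 6.7 and 6.8, Corollary 6.9]. Earlier, Lichtin treated $\nu=0$. Cassou-Noguès proved Yano's conjecture for $g=1$, and Artal Bartolo, Cassou-Noguès, Luengo and Melle-Hernández proved it for $g=2$ with distinct eigenvalues.

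The proof in [B1] uses deformations of Teissier's monomial curve, toric resolutions, regularized integrals on exceptional divisors, bounds on high derivatives, and a case analysis of vanishing residues. The later paper [B2] treats Yano's conjecture without the eigenvalue hypothesis (see the final remark). It uses periods, semistable reduction, a theorem of Deligne–Mostow, and again the monomial curve. These are the simplest proofs I know for arbitrary $g$. I could not search the literature, and references other than [B1] are from memory.

### What is new

The proof below replaces that machinery with three steps.

1. One substitution per characteristic exponent and a rank count give a basis of vanishing cycles, together with their periods.
2. Stokes' theorem gives all residues at once. A dimension count excludes cancellation between different $i$.
3. Varying one Puiseux coefficient reduces genericity to Euler's beta integral.

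The divisor-by-divisor results of [B1, §5], which also concern reducible curves, are neither used nor reproved.

Several ideas are borrowed. The decomposition of the Milnor fibre goes back to Lê and A'Campo. Expanding periods along a divisor is due to Varchenko and is used in [B2]. The link between poles and a Hermitian form is due to Barlet and Loeser, and Lemma 3 is in substance a case of a theorem of Loeser [L]. Looking for a parameter that enters linearly is also the strategy of [B1]. What I need of these ideas is proved below.

## 2. Classical inputs

Fix a Milnor ball $B$ and a sufficiently small disc $D=\{|t|<\delta\}$, and put $F_t=B\cap f^{-1}(t)$. For $h\in\mathbb C\{x,y\}$, consider the form on the fibres
$$\eta_h=h\,dx\wedge dy/df=-h\,dx/f_y .$$
Homology has complex coefficients. Write $\mathbf e(a)=\exp(2\pi\sqrt{-1}\,a)$, and $[u^\nu]$ for the coefficient of $u^\nu$.

**(F1)** The distribution $|f|^{2s}$ continues meromorphically to $\mathbb C$ [A]. If $f$ is a coordinate, its poles are simple and are exactly the negative integers.

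**(F2)** For $t\ne0$, the surface $F_t$ is connected, has one boundary circle, and has first Betti number
$$\mu=\sum_i(n_i-1)\bar\beta_i-n+1 .$$
On the branch $(\tau^n,\psi(\tau))$, the form $dx/f_y$ has a pole of order $\mu$. Exactly $\mu/2$ of the integers $0,\dots,\mu-1$ are $\tau$-orders of polynomials $h(x,y)$ [Mi, Z].

**(F3)** (Pham–Brieskorn.) For coprime $p,q\ge2$ and $c\neq0$, the curve $X_1^q-X_2^p=c$ is connected with one end. The map $(X_1,X_2)\mapsto(\mathbf e(1/q)X_1,\mathbf e(1/p)X_2)$ has simple eigenvalues on its first homology. They are the $\zeta$ with $\zeta^{pq}=1$, $\zeta^p\ne1$ and $\zeta^q\ne1$ [Mi, §9].

**(F4)** (Brieskorn, Sebastiani; used only for (C).) Taking the periods of $\eta_h$ on a horizontal basis of $H_1(F_t)$ identifies the Brieskorn lattice $H''$ with the $\mathbb C\{t\}$-module of period vectors. This module is free of rank $\mu$, and the connection $\partial_t$ becomes $d/dt$ [Ma].

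## 3. Cycles and periods

Fix $i$ and abbreviate
$$e=e_i,\quad p=n_i,\quad q=\bar\beta_i/e_i,\quad m=m_i,\quad r=r_i,\quad N=N_i=pqe .$$
By (1), $q\equiv m\pmod p$, so $\gcd(p,q)=1$. Put
$$\Lambda_i=\{\lambda:\lambda^{N}=1,\ \lambda^{qe}\ne1,\ \lambda^{pe}\ne1\}.$$
Then $\mathbf e$ maps $\Pi_i$ bijectively onto $\Lambda_i$. Also $|\Lambda_i|=e(p-1)(q-1)$, so $\sum_i|\Lambda_i|=\mu$ by (F2).

### The substitution

Let
$$\Phi(u,v)=\big(u^{n/e},\ P(u)+a_{\beta_i}u^mv\big),\qquad P(u)=\sum_{k<\beta_i}a_ku^{k/e}.$$
Here $P$ is a polynomial in $u^p$ of degree less than $m$. With $u=\tau^e$, the factor $y-\psi(\zeta\tau)$ of $f$ becomes
$$\sum_{k<\beta_i}a_k(1-\zeta^k)\tau^k+a_{\beta_i}(v-\zeta^{\beta_i})\tau^{\beta_i}-\sum_{k>\beta_i}a_k\zeta^k\tau^k.\tag{2}$$
There are two kinds of factors.

- For each $j<i$, the $e_{j-1}-e_j$ roots with $\zeta^{e_{j-1}}=1\ne\zeta^{e_j}$ give the leading term $a_{\beta_j}(1-\zeta^{\beta_j})\tau^{\beta_j}$.
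- The roots with $\zeta^{pe}=1$ give the leading term $a_{\beta_i}(v-\zeta^{\beta_i})\tau^{\beta_i}$. Here $\zeta^{\beta_i}$ runs $e$ times through the $p$-th roots of unity.

Multiplying and using (1), we get
$$f\circ\Phi=\kappa\,u^N(1-v^p)^e\,U(u,v),\qquad \kappa\in\mathbb C^*,\quad U(0,v)=1 .$$

Let $K=\{v:\frac12\le|1-v^p|\le2\}$. Near $\{0\}\times K$, the functions $z=uU^{1/N}$ and $v$ are coordinates, and
$$f\circ\Phi=\kappa z^N(1-v^p)^e.\tag{3}$$
Consider the compact surface
$$\widetilde Y_i=\{(w,v)\in\mathbb C\times K:\ w^N(1-v^p)^e=1\},$$
which does not depend on $f$. For small $t=\kappa\theta^N\ne0$, setting $z=\theta w$ and applying $\Phi$ gives a holomorphic map $\iota_\theta:\widetilde Y_i\to F_t$. When $t$ turns once around $0$, this map becomes $\iota_\theta\circ T$, where $T(w,v)=(\mathbf e(1/N)w,v)$.

The $p$-th roots of unity act by $(u,v)\mapsto(\xi u,\xi^{-m}v)$, preserving $\Phi$ and $U$. They act by the same formula on $(z,v)$, and freely on $\widetilde Y_i$. Let $Y_i$ be the quotient of $\widetilde Y_i$.

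**Lemma 1.** For small $t\neq0$, the maps $\iota_\theta$ embed $Y_1,\dots,Y_g$ disjointly in $F_t$.

*Proof.* Suppose $\Phi(u,v)=\Phi(u',v')$ with $u\ne0$ and $v,v'\in K$. Then $u'=\xi u$ with $\xi^{n/e}=1$, and $|P(u)-P(\xi u)|\le\text{const}\cdot|u|^m$. There are finitely many $\xi$, and $\deg P<m$. So for small $u$ the inequality forces $P(\xi\,\cdot)=P$. Thus $\xi^{\beta_j/e}=1$ for all $j<i$, which gives $\xi^p=1$ and then $v'=\xi^{-m}v$. This proves injectivity on $Y_i$.

On the image of $Y_i$, $|x|$ is comparable to $|t|^{n/(e_{i-1}\bar\beta_i)}$. These exponents are distinct, because (1) gives $e_i\bar\beta_{i+1}-e_{i-1}\bar\beta_i=e_i(\beta_{i+1}-\beta_i)>0$. ∎

Write $\mathrm{rad}$ for the radical of an intersection form.

**Lemma 2.** The eigenvalues of $T$ on $H_1(Y_i)/\mathrm{rad}$ are the elements of $\Lambda_i$, each once. The embeddings induce an isomorphism preserving intersection forms,
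$$\bigoplus_i H_1(Y_i)/\mathrm{rad}\ \cong\ H_1(F_t).$$

*Proof.* The invariants $X_1=w^p$ and $X_2=w^qv$ identify $Y_i$ with the part $\frac12\le|X_1|^q\le2$ of the curve
$$M=\{(X_1^q-X_2^p)^e=1\}.$$
The projection of $M$ to the $X_1$-line branches only over $|X_1|=1$. So $Y_i$ is $M$ with some discs and collars of the ends removed, and $H_1(Y_i)\to H_1(M)$ is onto. Each component of $M$ has one end, so the form on $H_1(M)$ is nondegenerate. Hence $H_1(Y_i)/\mathrm{rad}=H_1(M)$.

The map $T$ permutes the $e$ components of $M$ cyclically, and $T^e$ is the map in (F3). The eigenvalues of $T$ are therefore all the $e$-th roots of those in (F3), and these form $\Lambda_i$.

By Lemma 1, the map $\bigoplus H_1(Y_i)\to H_1(F_t)$ preserves intersection forms. The form on its source has rank $\sum|\Lambda_i|=\mu=\dim H_1(F_t)$. So the map is onto and its kernel is the radical. ∎

Since $T$ has finite order, we can choose $\lambda$-eigenvectors $\gamma_{i,\lambda}\in H_1(Y_i)$, for $\lambda\in\Lambda_i$, that form a basis modulo the radical. Their images $\gamma_{i,\lambda}(t)$ form a horizontal basis of $H_1(F_t)$ consisting of monodromy eigenvectors. This basis is orthogonal for the pairing $\gamma\cdot\overline{\gamma'}$, because different $i$ have disjoint supports and $T$ preserves the pairing.

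### The periods

Write
$$\Phi^*(h\,dx\wedge dy)=\tfrac ne a_{\beta_i}u^{r-1}(h\circ\Phi)\,du\wedge dv=\tfrac ne a_{\beta_i}\sum_{\nu\ge0}A_\nu(v)z^{r+\nu-1}dz\wedge dv,$$
and put $\alpha=(r+\nu)/N$. To find $A_\nu$, fix $v$, divide by $z^{r+\nu}=u^{r+\nu}U^\alpha$, and take the residue at $u=0$. This gives $A_\nu=[u^\nu](U^{-\alpha}\,h\circ\Phi)$.

By (3), $dz\wedge dv=df\wedge z\,dv/(Nf)$. With $C=na_{\beta_i}/(eN)$, we therefore have
$$\iota_\theta^*\eta_h=\frac Ct\sum_{\nu\ge0}\theta^{r+\nu}\omega_\alpha(h),\qquad \omega_\alpha(h)=w^{r+\nu}\,[u^\nu]\big(U^{-\alpha}\,h\circ\Phi\big)\,dv.\tag{4}$$
The series converges uniformly for small $\theta$. For every such $\theta$, the left side descends to $Y_i$ and, by Lemma 2, has zero periods on the radical. So the same holds for each $\omega_\alpha(h)$.

Since $T^*\omega_\alpha(h)=\mathbf e(\alpha)\omega_\alpha(h)$, its period on $\gamma_{i,\lambda}$ vanishes unless $\mathbf e(\alpha)=\lambda$. In that case $\alpha\in S_i$. Thus
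$$\int_{\gamma_{i,\lambda}(t)}\eta_h=\sum_{\alpha\in S_i,\ \mathbf e(\alpha)=\lambda}c_{i,\alpha}(h)\,t^{\alpha-1},\qquad c_{i,\alpha}(h)=C\kappa^{-\alpha}\int_{\gamma_{i,\lambda}}\omega_\alpha(h).\tag{5}$$
The same observations show that, for $\alpha\in S_i$,
$$c_{i,\alpha}(h)=0\iff\text{all periods of }\omega_\alpha(h)\text{ vanish}.\tag{6}$$
Finally, $u$ divides both components of $\Phi$, so $c_{i,\alpha}(h)$ depends only on the $\nu$-jet of $h$.

## 4. The residues: proof of (A)

Away from the origin, $f$ is a submersion. By (F1), the poles there are simple and are exactly the negative integers. So every polar Laurent coefficient, apart from the residues at negative integers, is supported at the origin.

Such a coefficient is a finite combination of derivatives of the Dirac mass. It is therefore determined by the test functions $\chi h\overline{h'}$, where $h,h'$ are polynomials in $x,y$. Here $\chi\ge0$ is a fixed cut-off, supported inside $B$ and equal to $1$ on $\frac12B$.

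By Fubini, up to an entire function,
$$Z(s,\chi h\overline{h'})=\int_D|t|^{2s}J(t)\,dA(t),\qquad J(t)=\frac{\sqrt{-1}}2\int_{F_t}\chi\,\eta_h\wedge\overline{\eta_{h'}} .$$

In the shell between $\frac13B$ and $B$, the fibres form a trivial smooth bundle of annuli over all of $D$. The period of $\eta_h$ around the annulus is zero for $t\ne0$, because that circle bounds in $F_t$. By continuity it is also zero for $t=0$. So on the annuli $\eta_h=dG$, with $G$ smooth in all variables, including $t\in D$. The form
$$\eta_h-d\big((1-\chi)G\big)=\chi\eta_h+G\,d\chi$$
is then a compactly supported representative of $[\eta_h]$. Moreover, $\int_{F_t}G\,d\chi\wedge\overline{\eta_{h'}}$ is smooth on $D$.

It follows that, up to a smooth function on $D$, $J(t)$ is the Hermitian cup product of $[\eta_h]$ and $[\eta_{h'}]$ in $H^1(F_t)\cong H^1(F_t,\partial F_t)$. This product is dual to the intersection pairing, so our orthogonal basis diagonalizes it:
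$$J(t)=\sum_{i,\lambda}\epsilon_{i,\lambda}\int_{\gamma_{i,\lambda}(t)}\eta_h\ \overline{\int_{\gamma_{i,\lambda}(t)}\eta_{h'}}\ +\ (\text{smooth on }D).\tag{7}$$
The $\epsilon_{i,\lambda}$ are nonzero real constants. Exactly $\mu/2$ of them are positive, since conjugating a class reverses the sign of its Hermitian square.

By (5), the mean of the sum in (7) over the circle $|t|=\rho$ is
$$\sum_{\alpha\in S}R_\alpha(h,h')\rho^{2\alpha-2},\qquad R_\alpha(h,h')=\sum_{i:\ \alpha\in S_i}\epsilon_{i,\mathbf e(\alpha)}\,c_{i,\alpha}(h)\overline{c_{i,\alpha}(h')}.\tag{8}$$
Its contribution to $Z$ is
$$\pi\sum_{\alpha\in S}R_\alpha(h,h')\frac{\delta^{2(s+\alpha)}}{s+\alpha}.$$
The smooth term contributes at most simple poles at negative integers. This proves (A). Since $S$ contains no integer, it also shows that for $\alpha\in S$, the number $-\alpha$ is a pole exactly when $R_\alpha\ne0$. ∎

The terms of $R_\alpha$ may have different signs. The next lemma shows that this never removes a pole.

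**Lemma 3.** For $\alpha\in S$, the number $-\alpha$ is a pole if and only if some functional $c_{i,\alpha}$ is nonzero.

*Proof.* Necessity follows from (8). So does sufficiency when all the $\epsilon_{j,\mathbf e(\alpha)}$ are negative.

Suppose instead that one of them is positive, and let $\alpha_0\in(0,1)$ be the fractional part of $\alpha$. Since $Z(s,|f|^2\varphi)=Z(s+1,\varphi)$, it suffices to show that $-\alpha_0$ is a pole. Assume it is not.

Impose on a polynomial $h$ the linear conditions
$$c_{j,\alpha'}(h)=0\quad\text{whenever }\ \alpha'\in S_j\cap(0,1),\ \ \alpha'\ne\alpha_0,\ \ \epsilon_{j,\mathbf e(\alpha')}>0 .$$
There are fewer than $\mu/2$ conditions, because at least one positive $\epsilon$ is omitted. They imply $R_{\alpha'}(h,h)\le0$ for all $\alpha'<1$ in $S$. By (7) and (8) with $h'=h$, the circle means of $J$ are then bounded above as $\rho\to0$.

Replacing $\chi$ by any smaller cut-off that vanishes near the origin does not increase $J$, and makes it continuous at $t=0$. Hence $\eta_h$ is square integrable on $F_0\setminus\{0\}$ near the origin, so it has no pole at $\tau=0$.

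By (F2), $h$ then has order at least $\mu$ on the branch. Also by (F2), such polynomials form a subspace of codimension $\mu/2$. This contradicts the number of conditions. ∎

## 5. Genericity: proof of (B)

Take $E=1$. Then $U$ is the product of the factors (2), each divided by its leading term.

**Closedness.** The cycles $\gamma_{i,\lambda}$ do not depend on $\psi$. So for a monomial $h$, formula (4) shows that $\int_{\gamma_{i,\lambda}}\omega_\alpha(h)$ is a polynomial in finitely many $a_k$ and the $a_{\beta_j}^{-1}$. Only finitely many monomials matter. By Lemma 3, the set in (B) is Zariski closed.

**Properness.** Fix $\alpha=(r+\nu)/N\in S_i$. By (6) and Lemma 3, it suffices to make one period of $\omega_\alpha(1)$ nonzero.

Let $\Delta\subset K$ be the following figure-eight loop based at $0$. It goes radially towards $1$, circles it positively and returns. It then does the same at $\mathbf e(1/p)$, circling negatively. Along $\Delta$, the function $1-v^p$ has winding number zero. So $\Delta$ lifts to a closed loop in $\widetilde Y_i$, on which $w^{r+\nu}=(1-v^p)^{-e\alpha}$.

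For an integer $0<\ell<p$ and $\sigma\notin\mathbb Z$,
$$I(\ell,\sigma):=\int_\Delta v^{\ell-1}(1-v^p)^{\sigma-1}dv=\big(1-\mathbf e(\sigma)\big)\big(1-\mathbf e(\ell/p)\big)\frac{\Gamma(\ell/p)\Gamma(\sigma)}{p\,\Gamma(\ell/p+\sigma)} .$$
For $\operatorname{Re}\sigma>0$, this is Euler's beta integral, obtained by shrinking $\Delta$ onto the two radii. The general case follows by analytic continuation. In particular,
$$I(\ell,\sigma)\ne0\quad\text{if }p\sigma\notin\mathbb Z.\tag{9}$$
Recall that $pe\alpha=e_{i-1}\alpha\notin\mathbb Z$. If $\nu=0$, the period is $I(1,1-e\alpha)$, which is nonzero for every $\psi$.

If $\nu>0$, vary only the coefficient $b=a_{\beta_i+\nu e}$. It is unconstrained in $\mathcal A$, since its index exceeds $\beta_i$ and is divisible by $e$. Choose $0\le\ell<p$ with $\ell m\equiv m+\nu\pmod p$. We have $m+\nu\equiv r+\nu\pmod p$ and $(r+\nu)/p=\bar\beta_i\alpha\notin\mathbb Z$, so $\ell\ne0$.

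In the normalized factors of the first kind, $b$ appears only in order greater than $\tau^{\nu e}=u^\nu$. In those of the second kind, it appears exactly in that order, and $\zeta^{\beta_i+\nu e}=(\zeta^{\beta_i})^\ell$. Hence, modulo $u^{\nu+1}$,
$$U-U|_{b=0}\equiv-\frac{e\,b\,u^\nu}{a_{\beta_i}}\sum_{\xi^p=1}\frac{\xi^\ell}{v-\xi}=\frac{pe\,b\,u^\nu}{a_{\beta_i}}\cdot\frac{v^{\ell-1}}{1-v^p}.$$
Substituting in (4) gives
$$\int_\Delta\omega_\alpha(1)=(\text{a term independent of }b)-\frac{\alpha pe}{a_{\beta_i}}\,I(\ell,-e\alpha)\,b .$$
The slope is nonzero by (9). So, whatever the other coefficients are, $-\alpha$ is a pole for all but at most one value of $b$. ∎

**Other parameter spaces.** In [B1], "generic" refers to an equisingular family containing every analytic type. Statement (B) implies that version too. An equisingular family over a connected manifold locally has Puiseux coefficients holomorphic in the parameters, by Zariski's simultaneous parametrization. So the parameters where $-\alpha$ is not a pole form a closed analytic set. This set is proper, because poles are analytic invariants. For a polynomial family it is also constructible, by Chevalley's theorem applied to the finitely many relevant Puiseux coefficients. It is then Zariski closed.

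## 6. Yano's formula: proof of (C)

The $b$-exponents are the eigenvalues of $\partial_tt$ on $\widetilde H/t\widetilde H$, where $\widetilde H=\sum_{k\ge0}(\partial_tt)^kH''$. By (F4) and (5),
$$H''\subset L:=\bigoplus_i\bigoplus_{\alpha\in\Pi_i}\mathbb C\{t\}\,t^{\alpha-1}.$$
The module $L$ is stable under $\partial_tt$, so $\widetilde H\subset L$. On $L/tL$, this operator is diagonal, with eigenvalue $\alpha$ on the axis $(i,\alpha)$.

By Lemma 2, the hypothesis of (C) says that the $\Lambda_i$ are disjoint, so the $S_i$ are disjoint too. The eigenvalues on $L/tL$ are therefore distinct. The image of $\widetilde H$ is an invariant subspace, so it is a sum of axes.

The $(i,\alpha)$-coordinate of $[h\,dx\wedge dy]$ is $c_{i,\alpha}(h)$. It is nonzero for some $h$, because $-\alpha$ is a pole. Thus every axis occurs, and $\widetilde H=L$ by Nakayama's lemma. So the $b$-exponents are the elements of $\Pi$.

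It remains to compare with Yano's series. Put $\langle a,R\rangle=\sum_{k=a}^{a+R-1}t^{k/R}$. The points of $\frac1R\mathbb Z$ in $[r_i/N_i,\,r_i/N_i+1)$ have generating function $\langle\lceil Rr_i/N_i\rceil,R\rangle$.

The number $e_{i-1}r_i/N_i=(\beta_i+n)/\bar\beta_i$ lies in $(1,2)$ for $i=1$. By (1), it lies in $(0,1)$ for $i>1$. In both cases $e_ir_i/N_i<1$. Inclusion–exclusion gives
$$\sum_{\alpha\in\Pi_i}t^\alpha=\langle r_i,N_i\rangle-\langle\lceil r_i/n_i\rceil,\bar\beta_i\rangle-\langle k_i,e_{i-1}\rangle+\langle1,e_i\rangle,$$
where $k_1=2$ and $k_i=1$ for $i>1$. The last two terms telescope, and $n_i\nmid r_i$. So the sum over $i$ is
$$\sum_{i=1}^g\Big(\langle r_i,N_i\rangle-\langle\lfloor r_i/n_i\rfloor+1,\bar\beta_i\rangle\Big)-\langle2,n\rangle+t .$$
This is Yano's series. ∎

**Remark (not used above).** The hypothesis in (C) cannot simply be dropped. For the characteristic sequence $(30;70,91)$, we have $(r_1,N_1)=(10,210)$ and $(r_2,N_2)=(121,2310)$. So $\alpha=11/210$ lies in $\Pi_1$ with $\nu=1$, and in $\Pi_2$ with $\nu=0$.

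In both substitutions, $h\circ\Phi=h(0)+O(u^3)$. Hence both functionals $c_{i,\alpha}$ are multiples of $h\mapsto h(0)$. The $t^{\alpha-1}$-coefficient vectors of $\widetilde H$ therefore lie on one line, and $\widetilde H\ne L$.

Now compute the trace of $\partial_tt$ on $L/t\widetilde H$ through each of the submodules $\widetilde H$ and $tL$. This shows that the sum of the $b$-exponents exceeds the sum of Yano's numbers by $\dim L/\widetilde H>0$. This conflicts with the unrestricted statement of [B2] as I remember it. I could not consult that paper or check for a later correction.
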